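# The Deterministic Parallel Complexity of Linear Programming in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear programs with few variables and many constraints are a basic tool in geometric computing and data fitting. This paper studies how fast a deterministic parallel machine can solve them. For $n$ constraints, $d$ variables and $n$ processors, the best known running time has been $O((\log\log n)^d)$ since the 1990s, while the only known lower bound is the $\Omega(\log\log n)$ inherited from maximum finding. We close this gap. For every fixed $d\ge2$, the optimal time on a CRCW PRAM with real arithmetic is
$$\Theta\big((\log\log n)^2/\log\log\log n\big).$$
We give (1) a multilevel algorithm that attains this time with $O(n)$ work, and (2) a matching lower bound that holds in the plane, even with $n2^{\sqrt{\log n}}$ processors. We further show that $\Theta(\log\log n)$ rounds are optimal in every fixed dimension when only sign tests are counted, as in Valiant's model.

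## 1 Introduction

Many problems in geometry and statistics, including linear separation and Chebyshev regression, ask for a few parameters subject to one linear condition per observation. Sequentially, such problems take linear time (Megiddo, 1984). With random bits, a linear number of processors solves them in constant time with high probability (Alon and Megiddo, 1994). Their deterministic parallel complexity is much less well understood.

The problem we consider is
$$\text{minimize } \mathbf c^\top x\quad\text{subject to}\quad a_i^\top x\le b_i,\quad i=1,\dots,n,\qquad x\in\mathbb R^d,\tag{1}$$
where $d$ is fixed. For $d=1$ this is maximum finding, which takes $\Theta(\log\log n)$ time on $n$ processors (Valiant, 1975; Shiloach and Vishkin, 1981). Ajtai and Megiddo (1996), in work first presented in 1992, solved (1) in $O((\log\log n)^d)$ steps when only arithmetic operations are counted. Goodrich (1996) reached the same bound with linear work on a concurrent-read concurrent-write (CRCW) PRAM. To our knowledge, neither this upper bound nor the lower bound $\Omega(\log\log n)$ has since been improved. Two questions have therefore remained open: whether the exponent must grow with $d$, and whether linear programming is any harder than maximum finding.

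The exponent $d$ comes from recursion on the dimension. Each of about $\log\log n$ pruning steps waits for the solution of programs with one variable fewer. We avoid this recursion by arranging the constraints in levels of rapidly decreasing size. Smaller levels have more processors per constraint, so they can be summarized more accurately. Each iteration solves the program formed by all the summaries and moves violated constraints up one level. The dimension then affects only a constant factor.

Our contributions, and the difficulties behind them, are as follows.

- We solve (1) in $O((\log\log n)^2/\log\log\log n)$ time and $O(n)$ work (Theorem 3.3). This improves the previous bound for every $d\ge 2$. To keep the work linear, large levels are inspected only occasionally, against a constant number of recent iterates. The factor $\log\log\log n$ is saved by computing $\varepsilon$-nets for which $1/\varepsilon$ is superpolynomial in the work per constraint.
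- We prove a matching lower bound for every $d\ge2$ (Theorem 3.4). Thus two variables are strictly harder than one, and further variables cost only a constant factor.
- We show that $O(\log\log n)$ rounds suffice when everything except sign tests is free (Theorem 4.2). Consequently, no argument that only counts comparisons can prove Theorem 3.4. Our adversary also exploits the limited speed at which a PRAM can aggregate information.

Section 2 describes the algorithm. Section 3 states the upper and lower bounds for the PRAM, and Section 4 treats decision trees. Section 5 concludes. The proofs are in the Appendix.

### 1.1 Related works

Other deterministic algorithms with running time polynomial in $\log\log n$ appear in Goodrich and Ramos (1997) and Dyer and Sen (2000). See Hinnenthal et al. (2019) for a summary of this literature.

Our algorithm rests on the observation of Clarkson (1995) that a suboptimal relaxation violates a member of a fixed basis. Chazelle and Matoušek (1996) derandomized his method with $\varepsilon$-nets. Our basic net construction is a version of the merge-and-reduce scheme of Matoušek (1995), implemented with bounded independence and approximate counting as in Goodrich and Ramos (1997). We refine it using the partition of Haussler and Welzl (1987).

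Our lower bound combines two known techniques. One fixes a few inputs so that every processor has few possible states (Chaudhuri, 1996). The other is the coloring adversary from parallel sorting (see Azar and Vishkin, 1987). Planar programs that encode the crossing of two monotone chains were used for streaming lower bounds by Chan and Chen (2007) and Assadi et al. (2019).

In the decision-tree model, the inference of approximate ranks from comparisons along an expander goes back to Ajtai et al. (1986), Pippenger (1987) and Alon and Azar (1991). Pairing constraints to remove a variable is due to Megiddo (1984), and pairing them along an expander is due to Ajtai and Megiddo (1996).

### 1.2 Notation

Logarithms have base 2, $n$ is large, and $k:=\log\log n$. Constants may depend on $d$. The work of an algorithm is its total number of operations.

Let $D=d+1$. We identify a constraint with the vector $(a_i,b_i)\in\mathbb R^D$ and a point $x$ with $z=(x,-1)$. The constraints violated by $x$ are those in the *halfspace* $\{a:\langle a,z\rangle>0\}$. A *wedge* is a set $\{a:\langle a,y\rangle>0>\langle a,y'\rangle\}$. Every halfspace is a wedge.

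Arrays may contain repeated entries and blank cells, and a blank is treated as the zero vector. We write $\mu_X(Q)$ for the fraction of the cells of $X$ whose vectors lie in $Q$. An *$\varepsilon$-net* of $X$ is a set $S$ of its entries such that $\mu_X(Q)\le\varepsilon$ for every halfspace $Q$ disjoint from $S$. Nets for wedges are defined in the same way.

## 2 Methodology

### 2.1 Preliminaries

We make no general position assumption. We add the box $\|x\|_\infty\le\rho$ to every program and treat $\rho$ symbolically as a sufficiently large number. Every test below asks for the sign of a polynomial of bounded degree in $\rho$, which is read from its leading coefficient.

Let $H$ be the set of constraints in (1). For feasible $R\subseteq H$, let $x(R)$ be the point of the box that satisfies $R$ and minimizes $(\mathbf c^\top x,x_1,\dots,x_d)$ lexicographically. It suffices to compute $x(H)$ or to detect infeasibility. Indeed, $x(H)$ has the form $u+\rho v$, and (1) is unbounded exactly when $\mathbf c^\top v<0$. Otherwise, one maximum computation gives a numerical value of $\rho$ for which $u+\rho v$ is feasible, and hence optimal.

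We use the following standard fact.

**Lemma 2.1.** *There is a set $B^*\subseteq H$ with $|B^*|\le d+1$ such that, whenever $R\subseteq H$ is feasible and $x(R)$ satisfies $B^*$, the set $H$ is feasible and $x(R)=x(H)$.*

### 2.2 The multilevel algorithm

Put $\theta=1/(2d+2)$. By the $\varepsilon$-net theorem of Haussler and Welzl (1987), there is a constant $\nu=\nu(d)$ with the following property. Every finite sequence of points in $\mathbb R^d$ contains at most $\nu$ *representatives* such that any constraint violated by at least a fraction $\theta$ of the sequence is violated by a representative.

The parameters of the algorithm are accuracies $\varepsilon_0,\varepsilon_1,\dots$. They define capacities
$$n_0=n,\qquad n_{j+1}=c_0(j+1)^2\varepsilon_jn_j,\qquad c_0=64(d+1)\nu.\tag{2}$$
Let $J$ be the first index with $n_J<1$, and let $P$ be the least power of two with $P\ge J$. The number of iterations and the inspection period of level $j$ are
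$$T=8(d+1)P,\qquad \Delta_j=\max\{1,\;P/4^{\lceil\log(j+1)\rceil}\}.\tag{3}$$
Level $j<J$ is stored in an array $H_j$ of length $\lfloor2n_j\rfloor$.

> **Algorithm 1** (Multilevel linear programming)
>
> **Input:** constraints $H$, objective $\mathbf c$, accuracies $\{\varepsilon_j\}$.
>
> 1. Put $H$ in $H_0$ and leave the other levels blank. Let $R$ be an $\varepsilon_0$-net of $H_0$.
> 2. For $t=1,\dots,T$:
>    - (a) If $R$ is infeasible, report infeasibility and stop. Otherwise set $x_t=x(R)$.
>    - (b) In parallel for all $j<J$ with $\Delta_j\mid t$, choose representatives of $x_{t-\Delta_j+1},\dots,x_t$. Let $V_j$ consist of the entries of $H_j$ violated by a representative.
>    - (c) In parallel for the same $j$, provided $j+1<J$, add copies of $V_j$ to $H_{j+1}$. Compute an $\varepsilon_{j+1}$-net of $H_{j+1}$ and add it to $R$.
> 3. Output $x_T$.

No constraint is ever removed from a level. Hence every promotion of a member of $B^*$ is permanent, and the times needed by different members add instead of multiplying.

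## 3 Theoretical results

We work in the usual real-number version of the PRAM.

**Assumption 1.** A register or memory cell holds an integer or a real number. Reals are accessed only through copying, $+,-,\times,/$ and sign tests, each at unit cost. In particular, a real cannot be rounded to an integer.

The upper bound uses a weak form of this model: one program for all $n$, integers of $O(\log n)$ bits, and the COMMON rule, under which simultaneous writers must agree. The lower bound allows a strong form: a different program for each $n$, unbounded memory, arbitrary operations on unbounded integers, and the PRIORITY rule, under which the lowest-numbered writer succeeds.

### 3.1 Theoretical properties of the multilevel algorithm

**Proposition 3.1.** *For any accuracies with $J<\infty$, level $j$ never holds more than $n_j$ entries and is inspected at most $32(d+1)(j+1)^2$ times. Algorithm 1 reports infeasibility if $H$ is infeasible, and otherwise outputs $x(H)$.*

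The number of iterations is thus proportional to the number of levels. The next result determines how much smaller each level can be than the one before it.

**Proposition 3.2.** *There is a constant $C$ with the following property. Let $s\ge C$ and $1\le h\le\sqrt{\log\log s}$ be integers. For any array of length $N\ge2$, an $s^{-h}$-net of size at most $(s^h\log N)^C$ can be computed in $O(h^2+\log\log N)$ time and $O(Ns^C)$ work.*

The important feature is that the exponent in the work does not depend on $h$. With $h$ bounded, the ratio $n/n_j$ could be raised to a constant power at each level, and about $k$ levels would be needed. Proposition 3.2 raises it to the power $k^{\Omega(1)}$ at most levels. This leaves $O(k/\log k)$ iterations, each taking $O(k)$ time.

**Theorem 3.3.** *Under Assumption 1, for every fixed $d$, problem (1) can be solved deterministically on a COMMON CRCW PRAM with $p$ processors in time*
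$$O\Big(\frac np+\frac{(\log\log n)^2}{\log\log\log n}\Big).$$

**Remark 1.** The same bound holds for the smallest ball enclosing $n$ points in $\mathbb R^d$. Let $x(R)$ be the smallest ball enclosing $R$. It is unique and is determined by at most $d+1$ points, which gives Lemma 2.1. Its center and squared radius are rational functions of those points, so step 2(a) can still be done by exhaustive search. Finally, the condition that $a$ lies outside a given ball is linear in $(a,\|a\|^2,1)$, so the nets apply with $D=d+2$.

### 3.2 A matching lower bound

**Theorem 3.4.** *Under Assumption 1, every deterministic PRIORITY CRCW PRAM with at most $n2^{\sqrt{\log n}}$ processors that computes the optimal value of (1) for $d=2$ has worst-case time at least*
$$\Big(\frac1{80}-o(1)\Big)\frac{(\log\log n)^2}{\log\log\log n}.$$

An optimal point or basis gives the value in $O(1)$ further steps, so the bound also applies to those outputs. Unused variables extend it to $d>2$. Since every constraint must be read in the worst case, we obtain the following.

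**Corollary 3.5.** *For fixed $d\ge2$ and $1\le p\le n2^{\sqrt{\log n}}$, the deterministic CRCW PRAM complexity of (1) with $p$ processors is $\Theta\big(n/p+(\log\log n)^2/\log\log\log n\big)$.*

In outline, the hard programs have two families of constraints, and the optimum is determined by one member of each. The adversary keeps candidates in both families and prevents any test from involving candidates of both kinds. It can do this for $\Omega(k)$ steps at a time. During such a phase the algorithm can partially sort the second family, but it cannot learn which part matters. The number of processors per candidate in that family is therefore raised only to the power $O(k)$, and the adversary survives $\Omega(k/\log k)$ phases.

## 4 Decision-tree settings

We now charge only for questions about the input, following Valiant (1975).

**Assumption 2.** In one round, the algorithm learns the signs of $p$ polynomials, each involving $O(1)$ input numbers. All other computation is free. The output is a set of at most $d+1$ constraints that is infeasible if $H$ is infeasible, and otherwise has optimum $x(H)$.

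In this model, nets can be found much faster.

**Proposition 4.1.** *There is a constant $C'$ with the following property. For $s\ge C'$ and any array of length $2\le N\le 2n$, a $(1/s)$-net of size at most $(s\log N)^{C'}$ can be found with $O(Ns^{C'})$ tests in $O(\log k)$ rounds. If $s\ge\log N$, then $O(1)$ rounds suffice.*

The slower case arises only at the lowest levels, which Algorithm 1 seldom inspects.

**Theorem 4.2.** *Under Assumption 2, for fixed $d\ge1$ and $1\le p\le n2^{\sqrt{\log n}}$, the deterministic round complexity of (1) is $\Theta(n/p+\log\log n)$.*

## 5 Conclusion and future works

We have determined the deterministic parallel complexity of linear programming in every fixed dimension in two models. With $n$ processors, decision trees need $\Theta(\log\log n)$ rounds. For $d\ge2$, a CRCW PRAM needs $\Theta((\log\log n)^2/\log\log\log n)$ time, and this time is attainable with linear work.

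We have not optimized the dependence on $d$, and the constants in our algorithm are very large. The lower bound uses real inputs of widely different magnitudes, so it does not cover short integer inputs on a machine with bit operations. We also do not know whether the bound in Remark 1 is optimal for enclosing balls.

## Appendix A. Technical proofs

### A.1 Proof of the results for the multilevel algorithm

**Proof of Lemma 2.1.** If $H$ is infeasible, Helly's theorem gives an infeasible $B^*$ of size at most $d+1$, and the claim is vacuous.

Otherwise, apply Helly's theorem to $H$ together with the convex set of box points that precede $x(H)$ lexicographically. This gives $B^*$ with $|B^*|\le d$ and $x(B^*)=x(H)$. If $x(R)$ satisfies $B^*$, then $x(R)\succeq x(B^*)=x(H)\succeq x(R)$. ∎

**Proof of Proposition 3.1.** By (3), $\Delta_j$ divides both $\Delta_{j-1}$ and $T$, and
$$T/\Delta_j\le32(d+1)(j+1)^2,\qquad \sum_{j<J}\Delta_j\le J+P\sum_{j\ge0}(j+1)^{-2}\le3P.$$
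A *$j$-window* is a run of $\Delta_j$ consecutive iterations that ends at a multiple of $\Delta_j$.

**Step 1: capacities.** The array $H_0$ never changes. For $j\ge1$, the array $H_j$ changes only at the end of a $(j-1)$-window, which is also the end of a $j$-window. Therefore every iterate in a $j$-window satisfies an $\varepsilon_j$-net of the array inspected at the end of that window. It follows that $|V_j|\le2\nu\varepsilon_jn_j$.

Summing over the inspections and using (2), the sets $V_j$ have total size at most $n_{j+1}$. This proves the capacity bound by induction. Since $n_J<1$, it also shows that $V_{J-1}$ is always empty.

**Step 2: progress.** A report of infeasibility is correct because $R\subseteq H$. Suppose then that all $T$ iterations are executed, and fix $b\in B^*$. Define its height during an iteration as the largest $j$ such that $b\in H_j$ at the start of that iteration.

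The iterations during which $b$ has height $j$ form a union of consecutive $j$-windows. If at least a fraction $\theta$ of the iterates in one of these windows violate $b$, then $b\in V_j$ at its end, and the height of $b$ increases. This happens at most once for each $j$. Hence the number of iterates that violate $b$ is at most
$$\theta T+\sum_{j<J}\Delta_j\le4P+3P=7P.$$
Since $7P|B^*|<T$, some $x_t$ satisfies $B^*$. By Lemma 2.1, $H$ is feasible and $x_t=x(H)$. As $R$ only grows, $x_T=x(H)$. ∎

### A.2 Proof of the results for nets on the PRAM

We use two results of Goldberg and Zwick (1995) for the COMMON CRCW PRAM. The first is a case of their Theorem 4.2, which is also proved in Keppeler et al. (2026).

- **(GZ1)** Given integers $x_1,\dots,x_m\in[0,m]$, one can compute integers $0=y_0\le y_1\le\dots\le y_m$ with $y_i-y_{i-1}\ge x_i$ and $y_m\le2\sum_ix_i$, in $O(1)$ time with $m^{O(1)}$ processors.
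- **(GZ2)** The $w$ marked entries of an array of length $m$ can be moved into an array of length at most $2w$, in $O(\log\log m)$ time with $O(m/\log\log m)$ processors.

For a finite set $S\subset\mathbb R^D$, adjoin the coordinate vectors and form the generalized cross product of every $D-1$ linearly independent vectors. Let $Y(S)$ consist of these products and their negatives. Let $Z(S)$ consist of all sums of at most $D$ members of $Y(S)$. Both lists have size polynomial in $|S|+2$ and can be computed in constant time with polynomially many processors.

**Lemma A.1.** *Every $z\in\mathbb R^D$ is a positive combination of at most $D$ vectors $y_i\in Y(S)$ such that no $a\in S$ satisfies $\langle a,y_i\rangle>0>\langle a,y_j\rangle$ for any $i,j$. Consequently, some member of $Z(S)$ has the same signs against $S$ as $z$.*

*Proof.* Consider the arrangement of the hyperplanes orthogonal to the nonzero members of $S$ and to the coordinate vectors. The closure of the face containing $z$ is a pointed cone, and its extreme rays are spanned by members of $Y(S)$. No $a\in S$ takes both strict signs on this cone. Carathéodory's theorem gives the first claim, and $\sum_i y_i$ gives the second. ∎

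**Lemma A.2.** *There is an integer constant $c\geq1$ such that, for $u\ge c$, an array $X$ of length $u^4$ can be reduced in $O(1)$ time with $u^c$ processors to an array $X'$ of length $u^3$, consisting of entries of $X$ and blanks, with*
$$\mu_X(Q)\le8\mu_{X'}(Q)+4/u\qquad\text{for every wedge }Q.$$

*Proof.* By Lemma A.1, it suffices to consider an explicit list of $u^{O(1)}$ wedges. Find a prime $\varpi\in[u^4,2u^4]$ by parallel trial division, and pad $X$ with blanks to length $\varpi$. For a polynomial $f$ of degree less than $t$ over $\mathbb F_\varpi$, let $X_f$ consist of the cells in positions $f(1),\dots,f(u^3)$.

For uniformly random $f$, these positions are uniform and $t$-wise independent. Thus $\mathbb E\mu_{X_f}(Q)\ge\mu_X(Q)/2$, where $\mu_X$ refers to the unpadded array. For fixed even $t$, the $t$th central moment of $u^3\mu_{X_f}(Q)$ is $O(u^{3t/2})$. So $\mu_{X_f}(Q)$ deviates from its mean by more than $1/u$ with probability $O(u^{-t/2})$. For a sufficiently large constant $t$, a union bound gives an $f$ with
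$$\mu_X(Q)\le2\mu_{X_f}(Q)+2/u\quad\text{for all }Q.\tag{4}$$

Now try all $f$ in parallel. By (GZ1), compute estimates $\mu\le\hat\mu\le2\mu$ of all the fractions involved. Accept $f$ if $\hat\mu_X(Q)\le4\hat\mu_{X_f}(Q)+4/u$ for all $Q$. A polynomial satisfying (4) is accepted, and every accepted polynomial satisfies the lemma. Output $X_f$ for the first accepted $f$. ∎

**Lemma A.3.** *There is an integer constant $C_1$ with the following property. For integers $s\ge C_1$ and $g\ge2$, and an array of length $N\le s^g$, a $(1/s)$-net for wedges of size at most $(sg)^{C_1}$ can be computed in $O(\log g)$ time and $O(Ns^{C_1})$ work.*

*Proof.* Stage $i$ starts with an array $X_i$ of length $N_i$ and an integer $u_i\le N_i^{1/4}$. Pad $X_i$ to a multiple of $u_i^4$, which at most doubles its length. Apply Lemma A.2 to each block of length $u_i^4$ and concatenate the results. This takes constant time and $O(N_iu_i^c)$ work, and gives
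$$N_{i+1}\le2N_i/u_i,\qquad \mu_{X_i}(Q)\le16\mu_{X_{i+1}}(Q)+8/u_i.\tag{5}$$
Start from the input array with $u_0=32s$, and put
$$u_{i+1}=\min\big\{\lfloor u_i^{1+1/(2c)}\rfloor,\ \lfloor N_{i+1}^{1/4}\rfloor\big\}.$$
The roots are found by parallel search. Stop as soon as $N_i<U^4$, where the integer $U\ge32s$ is chosen below.

By (5), $N_{i+1}u_{i+1}^c\le N_iu_i^c/2$, so the total work is $O(Ns^c)$. While the first term attains the minimum, $\log u_i$ grows geometrically and $u_{i+1}\ge32u_i$. Once the second term attains it, it does so at every later stage, and then $u_i\ge U$ and $N_{i+1}\le N_i^{4/5}$. Hence there are at most $I=O(\log g)$ stages, with $I$ independent of $U$.

Take $U=32\cdot16^Is$, so that the final array has length $(sg)^{O(1)}$. If $Q$ misses the final array, then (5) gives
$$\mu_{X_0}(Q)\le\sum_i\frac{8\cdot16^i}{u_i}\le\frac{16}{u_0}+\frac{16^I}{U}\le\frac1s.\qquad∎$$

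**Proof of Proposition 3.2.** We say that $z$ *splits* a collection of entries if it violates some of them but not all.

**Step 1: classification.** Consider an array of length $\ell\le s^g$, where $2\le g\le s$. Lemma A.3 gives a $1/(D^2s^3)$-net $S$ for wedges, of size $s^{O(1)}$. Define the *type* of an entry as its sign vector against $Y(S)$.

By Lemma A.1, each type is realized by a member of $Z(Y(S))$, and we number it by the first such member. There are at most $K=s^{C_2}$ type numbers, for an integer constant $C_2$ that does not depend on $g$. Computing them takes $O(\log g)$ time with $s^{O(1)}$ processors per cell.

Given $z$, take the vectors $y_i$ of Lemma A.1. The at most $D^2$ wedges they define are disjoint from $S$, so together they contain at most $\ell/s^3$ entries. Membership in these wedges depends only on the type. Outside them, the type determines the sign of $\langle a,z\rangle$. Thus
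$$\text{the types split by }z\text{ contain at most }\ell/s^3\text{ entries in total.}\tag{6}$$

**Step 2: regrouping.** Put $\beta=4^{g+1}$. We move the entries into an array of length $\beta\ell$, so that a type with $w$ entries receives its own interval, or *segment*, of length at most $\beta w$.

Suppose first that $m$ requests for intervals have sizes $x_1,\dots,x_m$, not all zero. Round each up to a multiple of $v=\lceil\max_i x_i/m\rceil$. This at most doubles their sum, and the quotients by $v$ are at most $m$. So (GZ1) assigns them disjoint intervals within total length $4\sum_ix_i$.

For each type, apply this allocation from the leaves upward in an $s$-ary tree of depth $g$ over the cells. A leaf requests one unit if it holds an entry of that type, and zero otherwise. Apply the allocation once more to the $K$ roots. Each entry finds its new position by adding the offsets along its path. Each node also passes one of its entries upward, so every nonempty segment obtains a *leader*. Each new cell finds its segment by inspecting the $K$ intervals. All this takes $O(g)$ time with $s^{O(1)}$ processors per cell.

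**Step 3: compressing a block.** Set
$$\sigma=s^{3hC_1},\qquad M=\sigma K^hs^{2h},\qquad g=(3C_1+C_2+2)h+1,$$
so that $s^g=sM$. Since $h^2\le\log\log s$, for large $s$ we have $g\le s$ and $\beta^h=2^{O(h^2)}\le s$.

Start with a block of $M$ entries, regarded as one segment. Blanks of the input count as entries here, but cells left empty by regrouping do not. Apply Steps 1 and 2 to all segments in parallel, and repeat this $h$ times. The children of a segment in positions $(u,u+\ell]$ are placed in positions $(\beta u,\beta(u+\ell)]$. The total length never exceeds $\beta^hM\le s^g$, and the total time is $O(h^2)$.

A segment with $w$ entries has length at most $sw$. By (6), its split children contain at most $w/s^2$ entries. An unsplit segment has no split child. Therefore, for every $z$, the split final segments contain at most $M/s^{2h}$ entries.

Overwrite each cell of a final segment with its leader, and retain every $\sigma$th cell of the array. Call the result $X'$. There are at most $K^h$ segments, and a segment with $e$ retained cells has length at most $\sigma(e+1)$. Writing $\operatorname{viol}_X(z)$ for the number of entries of $X$ violated by $z$, we obtain
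$$\operatorname{viol}_{\rm block}(z)\le \frac M{s^{2h}}+\sigma\operatorname{viol}_{X'}(z)+\sigma K^h=\sigma\operatorname{viol}_{X'}(z)+\frac{2M}{s^{2h}}.\tag{7}$$

**Step 4: the whole array.** If $N<M$, return the input, whose size is $s^{O(h)}$. Otherwise pad it to a multiple of $M$, compress every block, and concatenate. This takes $Ns^{O(1)}$ work and leaves an array of length $N'\le2sN/\sigma$.

Apply Lemma A.3 to this array, with $s^{3h}$ in place of $s$ and with $g=\lceil\log N\rceil$. The time is $O(\log\log N)$, the work is $O(N'\sigma)=O(sN)$, and the net has size $(s^h\log N)^{O(1)}$. If $z$ violates no member of the net, summing (7) over the blocks shows that it violates at most
$$\sigma N's^{-3h}+4Ns^{-2h}\le6Ns^{-2h}\le Ns^{-h}$$
input entries. ∎

### A.3 Proof of Theorem 3.3

**Step 1: parameters.** Let $C$ be as in Proposition 3.2, let $s_0$ be a sufficiently large integer constant, and let $\bar s=\lfloor n^{1/\lceil k\rceil}\rfloor$. Define
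$$h_j=\big\lfloor\sqrt{\log\log s_j}\big\rfloor,\qquad \varepsilon_j=s_j^{-h_j},\qquad e_j=\Big\lfloor\frac{h_j-1}{C+1}\Big\rfloor\ge2,\qquad s_{j+1}=\min\{s_j^{e_j},\bar s\}.$$
For $j\le k$ we have $s_j\ge\min\{s_0^{2^j},\bar s\}\ge c_08^j\ge c_0(j+1)^2$. Hence (2) gives
$$n_{j+1}\le s_j^{1-h_j}n_j\le n_j/s_{j+1}^{C+1},\qquad\text{and so}\qquad n_js_j^C=O(n/8^j).\tag{8}$$

Before the cap $\bar s$ is reached, $\log\log s_j$ increases by $\log e_j\ge1$ per level. It exceeds $\sqrt k$ after $O(\sqrt k)$ levels, and from then on each increase is $\Omega(\log k)$. The cap is therefore reached after $O(k/\log k)$ levels.

At the cap, $h_j=\Theta(\sqrt k)$, so by (8) each level divides $n_j$ by $n^{\Omega(1/\sqrt k)}$. After $O(\sqrt k)$ more levels, $n_j<1$. Thus $J$ and $T$ are $O(k/\log k)$, and in particular $J\le k$. The parameters have $O(\log n)$ bits and can be computed in $O(k)$ time per level.

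**Step 2: cost.** Every net has size at most $(\bar s^{\sqrt k}\log 2n)^C=n^{o(1)}$. We reserve space in $R$ for each of the at most $TJ$ nets, so $R$ has length $n^{o(1)}$. Step 2(a) enumerates all vertices defined by $R$ and the box, discards the infeasible ones, and compares all remaining pairs. This takes constant time and $n^{o(1)}$ work.

Representatives are found by testing all $\nu$-tuples of iterates against the list of halfspaces given by Lemma A.1. With exact counting, this takes $O(\log k)$ time and $k^{O(1)}$ work.

An inspection of level $j$ also performs $O(n_j)$ violation tests, compacts $V_j$ together with $H_{j+1}$ by (GZ2), and applies Proposition 3.2. By (8) and the bound $h_{j+1}^2\le k$, it takes $O(k)$ time and $O(n/8^j)$ work.

Suppose $p\ge n/k^2$, and give level $j$ a fixed group of $\lfloor p/2^{j+1}\rfloor$ processors. The lengths of the levels and blocks do not depend on the input, and processors are attached to cells throughout Steps 1–3 of Proposition 3.2. Hence the work of each step can be divided evenly within the group. By Proposition 3.1, the total time is
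$$O\Big(Tk+\sum_{j<J}(j+1)^2\cdot\frac n{8^j}\cdot\frac{2^j}p\Big)=O\Big(\frac{k^2}{\log k}+\frac np\Big).$$
Smaller values of $p$ follow by simulation. The final maximum computation in Section 2.1 takes $O(n/p+k)$ time (Shiloach and Vishkin, 1981). ∎

### A.4 Proof of the lower bound

We may assume that $p=\lfloor n2^{\sqrt{\log n}}\rfloor$ and, by adding a trivial constraint if necessary, that $n$ is even.

**The hard programs.** Divide $\{1,\dots,n\}$ into its first half $A$ and its second half $B$. Each *item* $e$ has two positive *keys*, a slope $v_e$ and an intercept $b_e$. The program is
$$\text{maximize }x\quad\text{subject to}\quad v_ix-y\le b_i\ \ (i\in A),\qquad -v_jx+y\le b_j\ \ (j\in B).$$
The origin is feasible. Call $(i,j)\in A\times B$ a *conflict* if $v_i>v_j$. Eliminating $y$ shows that the optimal value is
$$\min_{(i,j)\text{ a conflict}}\ \frac{b_i+b_j}{v_i-v_j}.\tag{9}$$

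A *placement* $\pi$ assigns to the items nonzero integers with distinct absolute values, and is increasing on $A$. It orders the $2n$ keys by three rules:

- Every slope is smaller than every intercept.
- The intercepts are ordered as the numbers $\pi(e)$.
- The slopes are ordered as the numbers $\pi(e)$ for $e\in A$ and $-\pi(e)$ for $e\in B$.

Thus $(i,j)$ is a conflict exactly when $\pi(i)+\pi(j)>0$. Given $E$ and $\Lambda$, the *inputs of $\pi$* form the open box in which the key of rank $\ell$ lies in $(\Lambda_\ell,2\Lambda_\ell)$, where $\Lambda_\ell=\Lambda^{E^\ell}$.

**Reduction to order tests.** A *$q$-order machine* has $p$ processors and a PRIORITY shared memory, and its initial configuration does not depend on $\pi$. At each step, the state of a processor specifies a test, a cell to read, and possibly a cell and a value to write. A test is a function, with at most three values, of the relative order of a specified set of at most $q$ keys. It *involves* the items that own these keys. The next state is determined by the current state, the outcome of the test and the value read. Reads precede writes.

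**Lemma A.4.** *For any PRAM satisfying Assumption 1 and any $t$, there are a $2^t$-order machine and numbers $E\ge3$, $\Lambda\geq 2$ such that, for every placement, the machine reproduces the first $t$ steps of the PRAM on all inputs of that placement. Each real is represented as a rational function of the keys, and a sign test involves every key that occurs in the tested function.*

*Proof.* Store each real symbolically as a quotient of polynomials in the keys. During the first $t$ steps, at most $2^t$ keys occur in any one quotient. Define the sign of a nonzero polynomial as the sign of its lexicographically leading coefficient, where larger keys take precedence. This depends only on the relative order of the keys that occur, so it defines an order machine.

There are finitely many orders of the keys, so only finitely many polynomials arise. Choose an integer $E$ larger than all their degrees. On the inputs of a placement, a monomial in which the key of rank $\ell$ has exponent $m_\ell$ equals $\Lambda^{\sum_\ell m_\ell E^\ell}$ up to a factor bounded independently of $\Lambda$. Distinct monomials have distinct exponents $\sum_\ell m_\ell E^\ell$, and the lexicographically leading one has the largest. For large $\Lambda$ it determines the true sign. The two executions therefore agree, by induction on the number of steps. ∎

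**Restrictions.** The adversary maintains a *restriction*, which is a list of *dead* items, each marked left or right. The other items are *live*. A *completion* is a placement in which the dead items have the largest absolute values, decreasing along the list, with left items negative and right items positive.

To *kill* an item is to append it to the list. Items of $A$ are killed only from the ends: the smallest live one on the left, or the largest live one on the right. So the live $A$-items form an interval, and every order of the live $B$-items occurs in some completion.

Call a test *mixed* if it involves both a live $A$-item and a live $B$-item. The restriction fixes every comparison with a key of a dead item, and the indices fix all comparisons within $A$. Hence:

> (∗) The outcome of a test that is not mixed is determined by the relative order, under $\pi$, of the live $B$-items that it involves.

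A restriction is *settled at time $t$* if all its completions give the same execution through step $t$, and this execution contains no mixed test.

**Lemma A.5.** *Let $q\ge2$ and $\tau\geq1$. Suppose that a restriction is settled at time $t$, with $M$ live $A$-items and $N\ge1$ live $B$-items. Let $r\ge\max\{pq^2/N,\,q^2,\,8\tau\}$ be an integer with $M\ge r^{6^\tau}$. Then the restriction has an extension that is settled at time $t+\tau$, with at least $\lfloor M/r^{6^\tau}\rfloor$ live $A$-items and at least $N/r^{3\tau}$ live $B$-items.*

*Proof.* **Step 1: excluding mixed tests.** Put $K_i=r^{6^i}$. For $i=0,\dots,\tau$, we extend the restriction so that the following hold.

1. No completion has a mixed test through step $t+i$.
2. At time $t+i$, the state of each processor and the content of each cell take at most $K_i$ values over all completions.
3. Each such state or content is determined by the relative order of a fixed set of at most $K_i$ live $B$-items, called its *support*.

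These properties hold for $i=0$, and they are preserved when further items are killed. Assume them for $i$, and write $K=K_i$. A *candidate* is a processor together with one of its possible states. There are at most $pK$ candidates, and each specifies its actions in the next step.

*Tests.* In total, the tests of the candidates involve at most $pKq^2\le NK^2$ pairs of a live $A$-item and a live $B$-item. Let $M'$ be the current number of live $A$-items, and take $K^3$ disjoint subintervals of them, each of length $\lfloor M'/K^3\rfloor$. One subinterval meets at most $N/K$ of these pairs. Kill the $A$-items outside it, and kill the $B$-items of those pairs on the left. Now no candidate has a mixed test, which gives property 1.

*Writes.* Call a cell *crowded* if more than $K^4$ candidates write to it. There are at most $p/K^3\le N/K^2$ crowded cells, and we treat them one at a time.

If no completion of the current restriction causes a write to the cell, do nothing. Otherwise, take the lowest-numbered processor that writes to it in some completion, and fix one such completion. Kill the live items in the support of that processor on the left, in increasing order of their positions in this completion. In every remaining completion, the support has the same relative order as in the chosen one. So the processor makes the same write, and no lower-numbered processor writes to the cell.

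In either case, the new content of a crowded cell is a constant or its old content. Treating all crowded cells kills at most $N/K$ items.

*New bounds.* The new content of an uncrowded cell is determined by its old content and the states of at most $K^4$ processors. It takes at most $K+K^4$ values and has a support of size at most $K+K^5$.

A processor has at most $3K^2$ new states. By (∗), a support for its new state is the union of its old support, the live $B$-items in its at most $K$ possible tests, and the supports of the at most $K$ cells it may read. This union has size at most $K+Kq+K^2$. All these bounds are at most $K^6=K_{i+1}$, which gives properties 2 and 3.

Over the $\tau$ steps, we kill at most $\sum_i2N/K_i\le4N/r\le N/2$ items of $B$. Since $\prod_{i<\tau}K_i^3\le r^{6^\tau}$, at least $\lfloor M/r^{6^\tau}\rfloor$ items of $A$ remain live.

**Step 2: fixing the execution.** We go through steps $t+1,\dots,t+\tau$ a second time. We maintain an ordered partition of the live $B$-items such that all completions respecting the partition give the same execution so far. Initially there is one class.

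At the next step, the tests are the same for all these completions, and by Step 1 none is mixed. Join two live $B$-items if some test involves both. This graph has at most $pq^2/2\le rN/2$ edges, so at most $N/r$ vertices have degree greater than $r^2$. Mark those vertices and make each a singleton. Color the other vertices properly with $r^2+1$ colors. Refine each class into its singletons and its color classes, in any order. No test now involves two items of the same class, so by (∗) all outcomes are determined.

After $\tau$ steps, at most $\tau N/r\le N/4$ items are marked. At least $N/4$ live items are unmarked, and they lie in at most $(r^2+1)^\tau$ classes. Some class therefore has size at least
$$\frac{N}{4(r^2+1)^\tau}\ge\frac N{r^{3\tau}}.$$
Kill the earlier classes on the left and the later classes on the right, working from the outside inward. Every remaining completion respects the partition, so the restriction is settled at time $t+\tau$. ∎

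**Proof of Theorem 3.4.** Let $\tau=\lfloor k/20\rfloor$ and $F=\lfloor k/(4\log k)\rfloor$. Suppose that the PRAM computes the optimal value within $\tau F-2$ steps. Append two steps in which one processor reads the output and tests its sign. Apply Lemma A.4 with $t=\tau F$, so that $q=2^{\tau F}\le2^{k^2}$.

Start from the empty restriction and apply Lemma A.5 $F$ times, with
$$r_0=4^{\lceil\sqrt{\log n}\rceil},\qquad r_{f+1}=r_f^{3\tau+1}.$$
For large $n$, the value $r_0$ satisfies the required lower bounds, and the recursion preserves them. Moreover, $(3\tau+1)^F\le k^F\le(\log n)^{1/4}$ and $6^\tau\le(\log n)^{3/20}$. Hence
$$\log\prod_{f<F}r_f^{6^\tau}\le3F(\log n)^{9/10}=o(\log n),$$
so enough $A$-items remain in every phase. We obtain a restriction that is settled at time $\tau F$, with a live $i\in A$ and a live $j\in B$.

Kill all other items, and take a completion with $\pi(i)=2$ and $\pi(j)=1$. Then $(i,j)$ is a conflict. In any other conflict, the item of larger absolute position is dead and its position is positive. Its intercept therefore has higher rank than both $b_i$ and $b_j$.

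If the larger intercept of a conflict has rank $\ell$, then its ratio in (9) lies between $\Lambda_\ell/(2\Lambda_n)$ and $4\Lambda_\ell$. For $\ell>n$, these ranges are disjoint and increasing. So on the whole open box of inputs of $\pi$, the optimal value is $(b_i+b_j)/(v_i-v_j)$, which depends on both $b_i$ and $b_j$.

On the same box, the output is one fixed rational function. Its sign was tested and no test was mixed, so it omits $b_i$ or $b_j$. This is a contradiction. Since $\tau F=(1/80-o(1))k^2/\log k$, the theorem follows. ∎

### A.5 Proof of the results for decision trees

For every $m$ and $0<\eta\le1/2$, there is a $g$-regular multigraph on $m$ vertices, with $g=\eta^{-O(1)}$, such that all disjoint vertex sets $U,W$ satisfy
$$\big|e(U,W)-g|U||W|/m\big|\le\eta g\sqrt{|U||W|}.\tag{10}$$
Here $e(U,W)$ counts the edges between $U$ and $W$. This is the expander mixing lemma for a power of a bounded-degree expander (see Hoory et al., 2006). We ignore loops below.

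**Lemma A.6.** *Let $m\geq2$, $0<\gamma<1$, $w=\lceil8\log m/\gamma\rceil\le m$ and $\eta=\gamma/(256w^2)$. Order the vertices of a graph satisfying (10) arbitrarily, and delete at most $\eta gm$ edges. Then, apart from at most $\gamma m/4$ exceptions, each vertex reaches all but $\gamma m$ of its predecessors along decreasing paths.*

*Proof.* Let $|W|\ge m/(16w)$, and let $U$ consist of the vertices outside $W$ with fewer than $g|W|/(2m)$ surviving edges to $W$. By (10), $g|U||W|/(2m)\le2\eta gm$. Therefore
$$|U|\le64\eta wm=\gamma m/(4w).\tag{11}$$

Divide the order into consecutive layers $L_1,\dots,L_w$, with sizes in $[m/(2w),2m/w]$. Call all vertices of $L_1$ good. Call a vertex of $L_{i+1}$ good if it has at least $g/(8w)$ surviving edges to good vertices of $L_i$. By induction and (11), each layer has at most $\gamma m/(4w)$ bad vertices and at least $m/(4w)$ good ones.

Now let $U$ be a nonempty set of good vertices of $L_{i+1}$, and let $W$ be the set of their good neighbors in $L_i$ along surviving edges. Then
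$$g|U|/(8w)\le g|U||W|/m+\eta g\sqrt{|U||W|},$$
so $|W|\ge\min\{m/(16w),2|U|\}$.

Starting from a good vertex and descending at most $\lceil\log m\rceil$ layers, we thus either arrive at $L_1$ or reach at least $m/(16w)$ vertices of one layer. By (11), we then reach all but $\gamma m/(4w)$ vertices of every lower layer. The number of predecessors missed is at most $(\lceil\log m\rceil+1)\,2m/w+\gamma m/4\le\gamma m$. ∎

For vectors $a_1,\dots,a_m$, put $I(z)=\{i:\langle a_i,z\rangle>0\}$. A *$\delta$-cover* is a list of pairs $I^-\subseteq I^+$, each with $|I^+\setminus I^-|\le\delta m$, such that every $z$ satisfies $I^-\subseteq I(z)\subseteq I^+$ for some listed pair.

**Lemma A.7.** *In every fixed dimension, for $m\ge2$ and $0<\delta\le1/2$, a $\delta$-cover with $\xi^{O(1)}$ pairs can be found with $m\xi^{O(1)}$ tests in $O(1)$ rounds, where $\xi=(\log m)/\delta$.*

*Proof.* We use induction on the dimension. Dimension zero is trivial. Divide the vectors into three groups according to the sign of their last coordinate. It suffices to cover each group, and then to take all unions of one pair from each cover. The group with last coordinate zero is handled by induction.

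Consider one of the other groups, and reuse $m$ for its size. Set $\gamma=\delta/5$, and take $w$ and $\eta$ from Lemma A.6. If $m<2$ or $m<w$, then $m=O(\xi)$, and Lemma A.1 gives all the sets $I(z)$ directly.

Otherwise, scale the vectors by positive numbers so that $a_i=(a_i',\pm1)$, with the same sign throughout the group. For $z=(z',z_{\rm last})$, order the indices by $\langle a_i',z'\rangle$, breaking ties by index. The set $I(z)$ is a final segment of this order.

Put a graph satisfying (10) on the indices. To each edge $\{i,j\}$ with $i<j$, attach the vector $a_i'-a_j'$. Then $j$ precedes $i$ exactly when this vector has positive inner product with $z'$. By induction, find an $\eta$-cover of the edge vectors. Each of its pairs proposes an orientation of all but at most $\eta gm$ edges, and for every $z'$ some proposal is correct.

For each proposal, let $\operatorname{lo}(i)$ be one plus the number of vertices reached from $i$ by decreasing paths. Let $\operatorname{hi}(i)$ be $m$ minus the number reached by increasing paths. For a correct proposal, these numbers bound the rank of $i$ from below and above. By Lemma A.6, applied in both directions, both are within $\gamma m$ of the rank, except for at most $\gamma m/2$ indices.

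For each proposal and each multiple $\kappa$ of $\gamma m$ in $[0,m]$, form
$$I^-=\{i:\operatorname{lo}(i)>\kappa+\gamma m\},\qquad I^+=\{i:\operatorname{hi}(i)>\kappa\}.$$
Keep the pair if $I^-\subseteq I^+$ and $|I^+\setminus I^-|\le\delta m$.

Given $z$, choose a correct proposal and the $\kappa$ with $\kappa\le m-|I(z)|<\kappa+\gamma m$. Then $I^-\subseteq I(z)\subseteq I^+$. Every nonexceptional index in $I^+\setminus I^-$ has rank in $(\kappa-\gamma m,\kappa+2\gamma m]$. Since $\gamma m\ge1$,
$$|I^+\setminus I^-|\le\gamma m/2+3\gamma m+1\le\delta m,$$
so this pair is kept.

The quantities $g$ and $\log(gm)/\eta$ are $\xi^{O(1)}$, which gives the stated counts. The recursion has constant depth, so each tested quantity is a rational function of $O(1)$ input numbers. Its sign is obtained from two polynomial tests. ∎

**Proof of Proposition 4.1.** Let $1/\delta$ be a large integer, and consider an array $X$ of length $m\le2^{1/\delta}$. Lemma A.7 gives a $\delta$-cover with $\delta^{-O(1)}$ pairs, using $m\delta^{-O(1)}$ tests.

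By Hoeffding's inequality and a union bound, some sample of $\delta^{-3}$ indices approximates the density of every listed $I^-$ to within $\delta$. Finding such a sample requires no further tests. The resulting array $X'$ satisfies
$$\mu_X(Q)\le\mu_{X'}(Q)+2\delta\quad\text{for every halfspace }Q.$$

Put $1/\delta_0=\lceil8s\rceil$ and $\delta_{i+1}=\delta_i^2$. At stage $i$, if the current length $N_i$ is at most $2^{1/\delta_i}$, reduce the whole array as above and stop. Otherwise pad it to a multiple of $2^{1/\delta_i}$ and reduce each block of that length. In the second case $N_{i+1}\le2\delta_i^{-3}2^{-1/\delta_i}N_i$. So the bounds on the numbers of tests decrease geometrically, and their sum is $Ns^{O(1)}$.

Each stage satisfies $\mu_{X_i}(Q)\le2\mu_{X_{i+1}}(Q)+4\delta_i$. A halfspace that misses the final array therefore has density at most $\sum_i2^{i+2}\delta_i\le8\delta_0\le1/s$ in the input. The final array has length at most $\max\{\lceil8s\rceil,\log^2N\}^3$. There are $O(\log k)$ stages, and there is only one if $s\ge\log N$. ∎

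**Proof of Theorem 4.2.** Run Algorithm 1 with a large constant $s_0$ and
$$\varepsilon_j=1/s_j,\qquad s_{j+1}=\min\{s_j^{1+1/(2C'+2)},\,n^\zeta\},$$
where $\zeta>0$ is a small constant. For $j\le k^2$ we have $s_j\ge8^j$ and $c_0(j+1)^2\le\sqrt{s_j}$. Thus $n_{j+1}\le n_j/\sqrt{s_j}$, and $n_js_j^{C'+1}$ is nonincreasing. The cap $n^\zeta$ is reached after $O(k)$ levels, and $O(1)$ more levels give $n_j<1$. Hence $J,T=O(k)$ and $n_js_j^{C'}=O(n/8^j)$.

By Propositions 3.1 and 4.1, all nets and violation tests together use $O(\sum_j(j+1)^2n/8^j)=O(n)$ tests. For small $\zeta$, the exhaustive searches for $x(R)$, for representatives and for the final basis use $o(n)$ tests in total. Each search takes $O(1)$ rounds.

An iteration therefore takes $O(1)$ rounds, unless it computes a net with $s_{j+1}<\log 2n$. That requires $j=O(\log k)$. Because the periods are nested, it happens in only $O(\log^2k)$ iterations, each of which takes $O(\log k)$ rounds. The total is $O(k)$ rounds and $O(n)$ tests. Splitting rounds into batches of $p$ tests gives $O(n/p+k)$ rounds.

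For the lower bound, consider minimizing $x$ subject to $x\ge b_i$. Every $b_i$ must occur in some test, which gives $\Omega(n/p)$. On inputs separated as in Lemma A.4, each test is determined by $O(1)$ comparisons. The algorithm therefore yields a comparison algorithm for the maximum with $O(p)$ comparisons per round. Valiant (1975) showed that $p'\ge n$ comparisons per round require $\log\log n-\log\log(2p'/n)-O(1)$ rounds. This is $\Omega(k)$ for $p'=O(n2^{\sqrt{\log n}})$. ∎
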